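\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[1]{\left< #1 \right>}
\newcommand{\slim}{\operatorname*{s-lim}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{Question}{Question}
\allowdisplaybreaks

\begin{document}
\title{Complex Symmetric Toeplitz Operators with Smooth Symbols}
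\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Toeplitz operators on $H^2$ with real-analytic symbol, or more generally with smooth symbol of finite type, are complex symmetric. Each line in the plane gives an explicit finite matrix, indexed by the points at which the symbol crosses it. The operator is complex symmetric if and only if these matrices can be symmetrized consistently. The same matrices give a unitary classification of the operators in this class whose spectrum is the range of the symbol. As an application, we obtain nonnormal complex symmetric Toeplitz operators whose symbols are real-analytic and have no reflection symmetry.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a necessary and sufficient condition, stated in terms of the symbol, for a Toeplitz operator with a sufficiently regular symbol to be complex symmetric. We begin by fixing terminology.

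\begin{Definition}
An isometric, conjugate-linear map $C$ of a Hilbert space with $C^2=I$ is a \emph{conjugation}. A bounded operator $T$ is \emph{complex symmetric} if $T=CT^*C$ for some conjugation $C$. Equivalently, $C$ commutes with both $\Re T$ and $\Im T$.
\end{Definition}

Garcia and Wogen \cite{GW} showed that a partial isometry is complex symmetric exactly when its compression to its initial space is. Every contraction occurs as such a compression, so one is led to the problem of recognizing complex symmetry in concrete classes of operators. Let $P$ be the projection of $L^2=L^2(\T)$ onto the Hardy space $H^2$, let $M_\phi$ be multiplication by $\phi$, and let $T_\phi=PM_\phi|_{H^2}$. Guo and Zhu \cite[Problem~4.5]{GZ} asked which Toeplitz operators $T_\phi$ are complex symmetric.

There are two familiar sources of examples. If the range of $\phi$ lies in a line, then $T_\phi$ is normal. If $\chi(\bar z)=\chi(z)$, then $T_\chi$ has a symmetric matrix, and for a nonconstant inner function $B$ the operator $T_{\chi\circ B}$ is a direct sum of $\deg B$ copies of $T_\chi$ \cite{Cowen}. Ko and Lee \cite{KL} and many later authors found the symbols that correspond to particular conjugations. Noor \cite{Noor} showed that if $\phi$ is continuous and $T_\phi$ is complex symmetric, then $\phi$ winds around no point. Bu, Chen and Zhu \cite{BCZ} settled the problem for certain trigonometric polynomials. Bhuia, Pradhan and Sarkar \cite{BPS} characterized the identity $T_\phi=CT_\phi^*C$ for arbitrary $\phi$ and $C$. Their conditions involve the infinite matrix of $C$, and so do not tell us for which $\phi$ a conjugation exists.

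We work with the following symbols. For functions on $\T$, a prime denotes differentiation with respect to the angle.

\begin{Definition}
A function $\phi=f+ig\in C^\infty(\T)$, with $f,g$ real, is of \emph{finite type} if no nontrivial linear combination of $1,f,g$ vanishes to infinite order at a point of $\T$.
\end{Definition}

These symbols form a dense open subset of $C^\infty(\T)$. A real-analytic symbol is of finite type unless its range lies in a line, in which case there is nothing to decide.

Let $\phi$ be of finite type and put $\Gamma=\phi(\T)$. The derivatives $f'$ and $g'$ have finitely many zeros, so the fibers $\phi^{-1}(p)$ have bounded cardinality. Let
\[
\h_p=\C^{\phi^{-1}(p)},
\]
with the standard inner product. Transversal self-crossings of $\phi$ correspond to isolated pairs of points of $\T$. Hence, for all but countably many $p$, the velocities $\phi'(\zeta)$ with $\zeta\in\phi^{-1}(p)$ are nonzero and parallel. Their direction divides the fiber into two \emph{classes}, one of which may be empty, and $\h_p$ splits accordingly. We call $\phi$ \emph{balanced} if the two classes have the same size for almost every $p\in\Gamma$, with respect to length. By Green's formula, this says that $\phi$ winds around no point of $\C\setminus\Gamma$, or equivalently that $\sigma(T_\phi)=\Gamma$.

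Now let $\ell=\{L=0\}$ be a line, where $L$ is a real affine function, and let $h=L\circ\phi$. We say that $\ell$ is \emph{transversal} if all zeros of $h$ are simple. This holds for all but finitely many lines in each direction. The zero set $Z$ of $h$ is then the union of two interlacing sets $Z^+$ and $Z^-$, on which $h'>0$ and $h'<0$ respectively. For $\zeta=e^{ix}\in Z^\pm$ put
\begin{gather*}
b(\zeta)=\left(\frac{\prod_{\eta\in Z^\mp}|\zeta-\eta|}{\prod_{\eta\in Z^\pm\setminus\{\zeta\}}|\zeta-\eta|}\right)^{1/2},\\
\vartheta_\ell(\zeta)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_\T\log|h(e^{iy})|\cot\frac{x-y}{2}\,dy .
\end{gather*}
The \emph{scattering matrix} $\Sigma_\ell$ acts on $\C^Z=\bigoplus_{p\in\ell\cap\Gamma}\h_p$. Its entries are
\begin{equation}\label{eq-Sigma}
\Sigma_\ell(\zeta,\eta)=\frac{b(\zeta)b(\eta)\,e^{i(\vartheta_\ell(\eta)-\vartheta_\ell(\zeta))}}{1-\zeta\bar\eta}
\end{equation}
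if one of $\zeta,\eta$ lies in $Z^+$ and the other in $Z^-$, and $0$ otherwise. This matrix is self-adjoint and does not depend on the choice of $L$. We can now state the main theorem.

\begin{Theorem}\label{TheoremMain}
Let $\phi$ be of finite type. Then $T_\phi$ is complex symmetric if and only if there is a measurable family of conjugations $C_p$ on $\h_p$, defined for almost every $p\in\Gamma$, such that
\begin{enumerate}
\item[(i)] $C_p$ interchanges the two classes of the fiber over $p$;
\item[(ii)] $\bigoplus_{p\in\ell\cap\Gamma}C_p$ commutes with $\Sigma_\ell$ for almost every line $\ell$.
\end{enumerate}
The conjugations $C$ with $T_\phi=CT_\phi^*C$ are in bijection with these families.
\end{Theorem}

We deduce this from a description of all intertwining operators. If $\psi$ is a second symbol of finite type, then the velocities of $\phi$ and $\psi$ over $p$ are parallel to one line for all but countably many $p$. An operator $V_p:\h_p^\phi\to\h_p^\psi$ \emph{preserves directions} if its entry at $(\eta,\zeta)$ vanishes whenever $\psi'(\eta)$ and $\phi'(\zeta)$ point in opposite directions. Here $\h_p=\{0\}$ if the fiber is empty.

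\begin{Theorem}\label{TheoremIntertwine}
Let $\phi$ and $\psi$ be balanced symbols of finite type. The bounded operators $X$ with $XT_\phi=T_\psi X$ and $XT_\phi^*=T_\psi^*X$ are in linear isometric bijection with the bounded measurable families of direction preserving operators $V_p:\h_p^\phi\to\h_p^\psi$ for which $V_\ell=\bigoplus_{p\in\ell}V_p$ satisfies
\begin{equation}\label{eq-Gauge}
V_\ell\Sigma_\ell^\phi=\Sigma_\ell^\psi V_\ell\quad\text{for almost every line $\ell$}.
\end{equation}
Moreover, $X$ is unitary if and only if almost every $V_p$ is unitary.
\end{Theorem}

The proofs occupy Section \ref{SectionProof}. They use the spectral theory of self-adjoint Toeplitz operators due to Rosenblum \cite{Ros1,Ros2}, and the wave operators studied by Sobolev and Yafaev \cite{SY}. Those works concern a single real symbol, whereas we must compare the operators $T_{f+sg}$ for all real $s$. We do so by making $s$ complex and applying Liouville's theorem. This device comes from inverse scattering, where it is associated with Faddeev \cite{Faddeev} and with Beals and Coifman \cite{BC}.

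The unknown family in Theorem \ref{TheoremMain} can be eliminated. We first record two facts about null sets. A null subset of $\Gamma$ is missed by almost every line in each direction. Also, the map that sends $(\zeta,\eta)$ to the line through $\phi(\zeta)$ and $\phi(\eta)$ is a local diffeomorphism wherever these points are distinct and the line is parallel to neither velocity. This condition holds for almost every pair, and for every pair of distinct points on a transversal line. Thus, for lines that meet $\Gamma$ at least twice, ``almost every line'' means the same as ``the line through almost every pair of points of $\Gamma$.''

Write $S_\ell(p,q):\h_q\to\h_p$ for the blocks of $\Sigma_\ell$. If $p\ne q$, then $\ell$ is determined and we write $S(p,q)$. Condition (i) forces $\phi$ to be balanced, so the next corollary reduces the whole problem to linear algebra in one fiber.

\begin{Corollary}\label{CorollaryFiber}
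Let $\phi$ be balanced and of finite type, and let $2n$ be the essential supremum of $\dim\h_p$. For almost every $o\in\Gamma$ with $\dim\h_o=2n$, the following holds. The operator $T_\phi$ is complex symmetric if and only if some conjugation $C_o$ on $\h_o$ interchanges the classes and commutes with the $2n\times2n$ matrices
\[
S(o,p)S(p,o)\qquad\text{and}\qquad S(o,p)S_\ell(p,q)S(q,o),
\]
the first for almost every $p$, and the second for almost every $\ell$ and all $p,q\in\ell\cap\Gamma$.
\end{Corollary}

\begin{proof}
Necessity follows from Theorem \ref{TheoremMain} and Fubini's theorem. For sufficiency, note that the nonzero blocks of $S(p,o)$ are Cauchy matrices with rescaled rows and columns, and so have full rank. Hence, for almost every $p$, the matrix $S(p,o)$ maps the two summands of $\h_o$ onto the two summands of $\h_p$. Since $C_o$ commutes with $S(p,o)^*S(p,o)$, the formula $C_pS(p,o)=S(p,o)C_o$ defines a conjugation $C_p$ on $\h_p$, which satisfies (i). Taking adjoints gives $S(o,p)C_p=C_oS(o,p)$, so
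\[
S(o,p)\big(C_pS_\ell(p,q)-S_\ell(p,q)C_q\big)S(q,o)=0.
\]
The left factor is injective and the right factor is surjective, which gives (ii).
\end{proof}

In the simplest case no unknown remains. Call $\phi$ a \emph{fold} if there is an orientation reversing homeomorphism $\rho$ of $\T$ such that $\rho\circ\rho=\mathrm{id}$, $\phi\circ\rho=\phi$, and almost every fiber is a single pair $\{\zeta,\rho\zeta\}$. For distinct $p,q\in\Gamma$ on a transversal line $\ell$, put
\[
\tau_\ell(p)=\sum_{\phi(\zeta)=p}\vartheta_\ell(\zeta),\qquad \Theta(p,q)=\tau_\ell(p)-\tau_\ell(q).
\]

\begin{Corollary}\label{CorollaryFold}
If $\phi$ is a fold of finite type, then $T_\phi$ is complex symmetric if and only if
\begin{enumerate}
\item[(a)] $\rho$ agrees on $\phi^{-1}(\ell)$ with a M\"obius transformation, for almost every $\ell$;
\item[(b)] $\Theta(p,q)+\Theta(q,r)+\Theta(r,p)\in2\pi\Z$ for almost all $p,q,r\in\Gamma$.
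\end{enumerate}
Condition \textup{(a)} is automatic for lines that meet $\Gamma$ in at most two points.
\end{Corollary}

\begin{proof}
The velocities at $\zeta$ and $\rho\zeta$ point in opposite directions. The conjugations that satisfy (i) are therefore $(C_py)(\zeta)=\gamma(p)\overline{y(\rho\zeta)}$ with $|\gamma(p)|=1$, and (ii) reads
\begin{equation}\label{eq-Fold}
\Sigma_\ell(\zeta,\eta)=\gamma(\phi(\zeta))\,\overline{\gamma(\phi(\eta))}\;\overline{\Sigma_\ell(\rho\zeta,\rho\eta)}.
\end{equation}

Suppose that the two sides have equal moduli. Then $\rho$ preserves the absolute value of
\[
\frac{(\zeta_1-\eta_1)(\zeta_2-\eta_2)}{(\zeta_1-\eta_2)(\zeta_2-\eta_1)},\qquad \zeta_1,\zeta_2\in Z^+,\quad \eta_1,\eta_2\in Z^-.
\]
This cross ratio is real, and its sign is unchanged by homeomorphisms of $\T$. So $\rho$ preserves it, and (a) follows. Conversely, a M\"obius map $\mu$ satisfies $|\mu\zeta-\mu\eta|^2=|\mu'(\zeta)\mu'(\eta)||\zeta-\eta|^2$, and the derivatives cancel in the modulus of \eqref{eq-Sigma}. Thus (a) is equivalent to equality of the moduli. It is automatic if $Z$ has at most four points, since a double transposition preserves the cross ratio.

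To compare arguments, let $\tilde\rho:\R\to\R$ be a lift of $\rho$ and put $\nu(e^{ix})=e^{i(x+\tilde\rho(x))/2}$. This function is well defined and invariant under $\rho$, so we may regard it as a function on $\Gamma$. We have $1-e^{it}=-2ie^{it/2}\sin(t/2)$, and $\tilde\rho$ is decreasing. Hence $(1-\zeta\bar\eta)/(1-\overline{\rho\zeta}\,\rho\eta)$ is a positive multiple of $\nu(\zeta)/\nu(\eta)$. The arguments in \eqref{eq-Fold} therefore agree exactly when $\gamma\nu e^{i\tau_\ell}$ is constant on $\ell\cap\Gamma$. By Fubini's theorem, a measurable $\gamma$ with this property for almost every $\ell$ exists if and only if (b) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Grunsky matrices and the norm closure problem}

One might expect every nonnormal example to have the form $T_{\chi\circ B}$ described above. We show that this fails even for real-analytic symbols.

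Let $D$ be a Jordan domain with $C^\infty$ boundary. Let $R$ map $\D$ conformally onto $D$, and let $G(z)=z+g_0+g_1/z+\cdots$ map $\{|z|>1\}$ conformally onto the exterior of $D$. Then $\omega=G^{-1}\circ R$ is an orientation preserving diffeomorphism of $\T$. The \emph{Grunsky matrix} $\Lambda=(\Lambda_{mn})_{m,n\geq1}$ is defined by
\[
\log\frac{G(z)-G(w)}{z-w}=-\sum_{m,n\ge1}\frac{\Lambda_{mn}}{\sqrt{mn}}\,z^{-m}w^{-n}.
\]
It is symmetric, $\norm{\Lambda}<1$, and the Faber polynomials $\Pi_n$ satisfy
\begin{equation}\label{eq-Faber}
\frac{\Pi_n(G(z))}{\sqrt n}=\frac{z^n}{\sqrt n}+\sum_{k\ge1}\Lambda_{nk}\frac{z^{-k}}{\sqrt k}
\end{equation}
(see \cite[Ch.~3 and Sect.~9.4]{Pom}).

\begin{Theorem}\label{TheoremGrunsky}
Let $u=\Re\omega$ and $\phi=u+iu^2$. Then $T_\phi$ is complex symmetric if and only if $\Lambda$ is normal.
\end{Theorem}

\begin{proof}
Write $\omega=e^{i\theta}$ and use $\theta$ as a coordinate on $\T$. The symbol $\phi$ is a fold of finite type with $\rho(\theta)=-\theta$. Its range is an arc of a parabola, so only condition (b) of Corollary \ref{CorollaryFold} is at issue.

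Let $H$ be the conjugate function operator of the original circle, and let $\kappa(\alpha,\beta)$ be the even part, in $\alpha$, of
\[
\big(H\log|\cos\theta-\cos\beta|\big)\big|_{\theta=\alpha}.
\]
The operator $H$ differs by an operator with smooth kernel from the conjugate function operator in the variable $\theta$, and the latter maps even functions to odd ones. Hence $\kappa$ is continuous. The line through the points with parameters $\alpha$ and $\beta$ has $h=(\cos\theta-\cos\alpha)(\cos\theta-\cos\beta)$, so
\[
\Theta=\kappa(\alpha,\alpha)-\kappa(\beta,\beta)+\kappa(\alpha,\beta)-\kappa(\beta,\alpha).
\]
The sum in (b) is continuous and vanishes on the diagonal. Thus (b) holds exactly when $\kappa(\alpha,\beta)-\kappa(\beta,\alpha)$ has the form $\gamma(\alpha)-\gamma(\beta)$. This means that the coefficients $\kappa_{mn}$ of $\cos m\alpha\cos n\beta$ in $\kappa$ are symmetric for $m,n\ge1$.

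Let $\Dir(v_1,v_2)=\frac1{2\pi}\int\bar v_2\,d(Hv_1)=\sum_k|k|\hat v_1(k)\overline{\hat v_2(k)}$ be the Dirichlet form of the original circle. The expansion
\[
\log|\cos\theta-\cos\beta|=-\log2-\sum_{n\ge1}\frac2n\cos n\theta\cos n\beta
\]
and an integration by parts give $\kappa_{mn}=\frac4{mn}\Dir(\cos n\theta,\sin m\theta)$. So (b) holds if and only if $\Dir(\omega^m,\omega^n)$ is real for all $m,n\geq1$.

Consider the columns $e=(\omega^n/\sqrt n)_{n\geq1}$ and $d=(\Pi_n\circ R/\sqrt n)_{n\geq1}$. By \eqref{eq-Faber}, $d=e+\Lambda\bar e$. The series converge in the Dirichlet norm, since composition with $\omega$ is bounded in that norm. The entries of $d$ are analytic, so $\Dir(d_m,\bar d_n)=0$ and $\Dir(d_m,d_n)=\frac1{2\pi i}\int\bar d_n\,\mathrm{d}d_m$. Evaluating this integral in the variable $\theta$, we see that $d$ and $\bar d$ have Gram matrices $I-\Lambda\Lambda^*$ and $I-\Lambda^*\Lambda$. Consequently $(I-\Lambda\Lambda^*)e=d-\Lambda\bar d$ has Gram matrix $I-(\Lambda\Lambda^*)^2$, and $e$ has Gram matrix
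\[
(I+\Lambda\Lambda^*)(I-\Lambda\Lambda^*)^{-1}.
\]
This is real if and only if $\Lambda\Lambda^*$ equals its complex conjugate, which is $\Lambda^*\Lambda$.
\end{proof}

\begin{Example}\label{ExampleEllipse}
Let $G(z)=z+c/z$, where $|c|<1$ and $c\notin\R$, so that $D$ is bounded by an ellipse. Then $\Lambda=\operatorname{diag}(c,c^2,\dots)$ is normal. Hence $T_\phi$ is complex symmetric for the real-analytic symbol
\[
\phi=u+iu^2,\qquad u=\frac{\Re\big((1-\bar c)R\big)}{1-|c|^2}.
\]
It is not normal, because the range of $\phi$ does not lie in a line \cite{BH}.

This conclusion can be checked independently. In their solution of Halmos's problem on subnormal Toeplitz operators, Cowen and Long \cite{CL} showed that $W=T_\omega$ is unitarily equivalent to a unilateral weighted shift with positive weights. Since $R=\omega+c\bar\omega$ is analytic, $W(W+cW^*)=T_{\omega^2}+cI$. Therefore
\[
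T_u=\Re W,\qquad T_{u^2}=\tfrac12\big(I+\Re W^2+(\Re c)(WW^*-I)\big),
\]
and both operators have real matrices in the basis of the shift.

Now suppose that $\phi=\chi\circ B$ with $B$ inner and $\chi(\bar z)=\chi(z)$. The operator $T_u=\Re W$ has simple spectrum, so $\deg B=1$. Then $u$ is invariant under an anticonformal automorphism $\mu$ of $\D$. Passing to harmonic extensions, we find that $(1-\bar c)R\circ\mu$ differs from $\overline{(1-\bar c)R}$ by an imaginary constant. Thus the ellipse $(1-\bar c)D$ has a horizontal axis, which means that $(1-\bar c)^2c$ is real. But its imaginary part is $(1-|c|^2)\Im c\neq0$. So $\phi$ has no such representation.
\end{Example}

\begin{Example}\label{ExampleNot}
Let $G(z)=z+t/z+it/z^2$ with $0<t<\frac13$. Then $\Lambda_{11}=t$, $\Lambda_{12}=\sqrt2\,it$, $\Lambda_{22}=t^2$, and $\Lambda_{1n}=0$ for $n\geq3$. Hence $(\Lambda\Lambda^*)_{12}=\sqrt2\,i(t^3-t^2)$ is not real, and $T_\phi$ is not complex symmetric. As in Example \ref{ExampleEllipse}, the symbol is real-analytic and runs once back and forth along the same parabolic arc.
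\end{Example}

It was asked in \cite{GW} whether the complex symmetric operators form a norm closed set. They do not \cite{ZLJ,GP}. However, Guo, Ji and Zhu \cite{GJZ} proved that an essentially normal operator in the closure is itself complex symmetric. Toeplitz operators with continuous symbols are essentially normal. Theorem \ref{TheoremMain} therefore also determines which $T_\phi$ with $\phi$ of finite type lie in the closure. In particular, the operator of Example \ref{ExampleNot} does not.

Our results do not cover arbitrary bounded symbols. The finite type hypothesis is used most heavily in Lemma \ref{LemmaFactor} below, and we leave the following open.

\begin{Question}
Does Theorem \ref{TheoremMain} extend to all Lipschitz symbols with $\phi'\neq0$ almost everywhere whose range does not lie in a line?
\end{Question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{TheoremMain} and \ref{TheoremIntertwine}}\label{SectionProof}

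We need three lemmas about a single symbol $\phi=f+ig$ of finite type. Let $\E$ be the complex span of $1,f,g$. Put $K_w(z)=(1-\bar wz)^{-1}$ for $w\in\D$, and $Q_A(z)=\prod_{\eta\in A}(1-\bar\eta z)$ for finite $A\subset\T$.

Suppose that $h\in\E$ is real and has only simple zeros, with $|Z^+|=|Z^-|=m$. The function $\bar z^mQ_Z$ is a constant multiple of a real function with the same simple zeros. Hence
\begin{equation}\label{eq-Outer}
h=c\,\bar z^mQ_Z|a|^2\quad\text{on }\T,
\end{equation}
where $c$ is a constant and $a$ is a smooth invertible element of the disk algebra with $a(0)=1$. On $\C^Z$ we introduce the form and the subspace
\begin{gather*}
[y_1,y_2]=\sum_{Z^+}y_1\bar y_2-\sum_{Z^-}y_1\bar y_2,\\
\Lag=\big\{\,|h'|^{-1/2}\,\overline{zaq}\,|_Z : q\text{ a polynomial},\ \deg q<m\,\big\}.
\end{gather*}
For $A\subset Z$ with $|A|=m$, define $y^A_w\in\C^Z$ by
\[
y_w^A(\zeta)=|h'(\zeta)|^{-1/2}K_w(\zeta)\,\overline{\left(\frac{a(\zeta)Q_A(\zeta)}{a(w)Q_A(w)}\right)}.
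\]
This vector vanishes on $A$. We write $\Sigma$ and $\vartheta$ for $\Sigma_\ell$ and $\vartheta_\ell$.

\begin{Lemma}\label{LemmaLagrangian}
The form $[\cdot,\cdot]$ vanishes on $\Lag\times\Lag$, the matrix $\Sigma$ is unitary, and $\Lag=\ker(I+\Sigma)$. If $|A_1|=|A_2|=m$, then $y_w^{A_1}-y_w^{A_2}\in\Lag$.
\end{Lemma}

\begin{proof}
Let $\dot Q_Z$ denote the complex derivative. By \eqref{eq-Outer}, $h'=icz^{1-m}\dot Q_Z|a|^2$ on $Z$. If $y_1,y_2\in\Lag$ correspond to $q_1,q_2$, then
\[
[y_1,y_2]=\sum_Z\frac{|a|^2\bar q_1q_2}{h'}=\frac1{ic}\sum_Z\frac{z^{m-1}\bar q_1q_2}{\dot Q_Z}.
\]
On $\T$ the last numerator is a polynomial of degree at most $2m-2$, while $Q_Z$ has degree $2m$. The sum vanishes by the residue theorem.

Next put $\sigma(\zeta)=a(\zeta)Q_{Z^+\setminus\{\zeta\}}(\zeta)$ for $\zeta\in Z$. Since $|h'(\zeta)|=|c||a(\zeta)|^2\prod_{\eta\neq\zeta}|\zeta-\eta|$, the quantity $|c|^{1/2}|h'|^{-1/2}|\sigma|$ equals $b$ on $Z^-$ and $1/b$ on $Z^+$. Taking conjugate functions in \eqref{eq-Outer} gives
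\[
\vartheta(\zeta)=\arg a(\zeta)+\tfrac12\sum_{\eta\in Z}\arg(1-\zeta\bar\eta),
\]
with principal arguments and the convention $\arg0=0$. Hence $\arg\sigma-\vartheta$ is the restriction to $Z$ of
\[
\tfrac12\sum_{\eta\in Z^+}\arg(1-z\bar\eta)-\tfrac12\sum_{\eta\in Z^-}\arg(1-z\bar\eta).
\]
This is a step function on $\T$ whose jumps have equal size and alternating sign. At each jump it takes the mean of its two values. So $\arg\sigma-\vartheta$ is constant on $Z$.

For $\eta\in Z^+$, let $y\in\Lag$ correspond to $q=\bar\eta\,Q_{Z^+\setminus\{\eta\}}$. Then $y$ vanishes on $Z^+\setminus\{\eta\}$, and
\[
y(\eta)=\frac{\overline{\sigma(\eta)}}{|h'(\eta)|^{1/2}},\qquad
y(\zeta)=-\frac{\overline{\sigma(\zeta)}}{|h'(\zeta)|^{1/2}(1-\zeta\bar\eta)}\quad(\zeta\in Z^-).
\]
Thus $y(\zeta)/y(\eta)=-\Sigma(\zeta,\eta)$. Since $\dim\Lag=m$, we obtain $\Lag=\{v-\Sigma v:v\in\C^{Z^+}\}$. By the first paragraph, $\Sigma$ maps $\C^{Z^+}$ isometrically onto $\C^{Z^-}$. Being self-adjoint, it is unitary, and $\Lag=\ker(I+\Sigma)$.

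Finally, $\overline{K_w}=z/(z-w)$ on $\T$. So $y_w^{A_1}-y_w^{A_2}$ is the element of $\Lag$ that corresponds to
\[
q=\frac1{a(w)(z-w)}\left(\frac{Q_{A_1}}{Q_{A_1}(w)}-\frac{Q_{A_2}}{Q_{A_2}(w)}\right).\qedhere
\]
\end{proof}

By a \emph{factorization} of $h\in\E$ we mean an identity $h=h_+\overline{h_-}$ on $\T$, where $h_-(0)=1$ and each of $h_\pm$ is an invertible element of the disk algebra times a polynomial whose zeros lie on $\T$. A factorization is determined by the zeros of $h_-$, counted with multiplicity. To see this, cancel the polynomials and use the uniqueness of the Wiener--Hopf factorization.

\begin{Lemma}\label{LemmaFactor}\hfill
\begin{enumerate}
\item[(i)] For each $w\in\D$ there is a constant $M_w$ such that $\norm{h_-}_\infty\le M_w|h_-(w)|$ for every factorization of every nonzero $h\in\E$.
\item[(ii)] Let $h_0,h_1\in\E$ be real, and let $h_0$ have only simple zeros, with $Z$, $m$, $a$ as above. Suppose that $A\subset Z$ has $m$ elements, that $h_1h_0'\le0$ on $A$, and that $h_1h_0'\ge0$ on $Z\setminus A$. For small $\epsilon>0$, the function $h=h_0+i\epsilon h_1$ has a factorization in which the zeros of $h_-$ are the points of $A$ where $h_1=0$. Moreover, $h_-\to aQ_A$ uniformly as $\epsilon\to0$.
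\end{enumerate}
\end{Lemma}

\begin{proof}
Fix any nonzero $h_0\in\E$ and list its zeros $\eta_1,\dots,\eta_d$ according to multiplicity. Let $e^{ix_0}$ be a zero of order $r$. We apply the Malgrange preparation theorem \cite[Thm.~7.5.5]{Hormander} to the function $(t,h)\mapsto h(e^{i(x_0+t)})$. Near $(0,h_0)$, this function is a smooth nonvanishing factor times a monic polynomial of degree $r$ in $t$. The coefficients of the polynomial are smooth in $h$, and it equals $t^r$ when $h=h_0$. Also, $(t-t_1)/(e^{it}-e^{it_1})$ is holomorphic and nonzero near the origin of $\C^2$. Therefore, for $h\in\E$ near $h_0$,
\begin{equation}\label{eq-Prep}
h(z)=u_h(z)\prod_{j=1}^d\big(z-\eta_j(h)\big),\qquad z\in\T,
\end{equation}
where $u_h$ is smooth and has no zeros, and where $\eta_j(h)\to\eta_j$ and $u_h\to u_{h_0}$ in $C^1$ as $h\to h_0$.

Write $u_h=z^n\exp(\alpha_h+\overline{\beta_h})$, with $\alpha_h,\beta_h$ in the disk algebra and $\beta_h(0)=0$. For $h$ near $h_0$ the integer $n$ is constant. Convergence in $C^1$ implies convergence in the Wiener algebra, so $\beta_h\to\beta_{h_0}$ uniformly. Let $J$ be a set of indices that contains each $j$ with $|\eta_j(h)|<1$ and no $j$ with $|\eta_j(h)|>1$. Then $h=z^{n+|J|}h_+\overline{h_-}$, where
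\begin{equation}\label{eq-Minus}
h_+=e^{\alpha_h}\prod_{j\notin J}\big(z-\eta_j(h)\big),\qquad h_-=e^{\beta_h}\prod_{j\in J}\big(1-\overline{\eta_j(h)}z\big).
\end{equation}
Given any factorization of $h$, choose $J$ so that the zeros on $\T$ match. Comparing winding numbers after cancellation gives $|J|=-n$, so the given factorization is \eqref{eq-Minus}. Its factor $h_-$ satisfies $\norm{h_-}_\infty\le2^d e^{\norm{\beta_h}_\infty}$ and $|h_-(w)|\geq(1-|w|)^de^{-\norm{\beta_h}_\infty}$. Part (i) follows by compactness of the unit sphere of $\E$.

In the situation of (ii), equation \eqref{eq-Outer} gives $n=-m$ and $e^{\beta_{h_0}}=a$. Evaluating \eqref{eq-Prep} at $z=\eta_j$ yields
\[
\eta_j(h)=\eta_j\left(1+\epsilon\,\frac{h_1(\eta_j)}{h_0'(\eta_j)}\,(1+o(1))\right).
\]
So we may take $J=\{j:\eta_j\in A\}$, and \eqref{eq-Minus} has the stated properties.
\end{proof}

Let $h\in\E$ be real and nonconstant. The \emph{fiber} of $v\in L^2$ at $\lambda\in\R$ is the restriction of $|h'|^{-1/2}v$ to $h^{-1}(\lambda)$. This identifies $L^2$ with the direct integral of the spaces $\C^{h^{-1}(\lambda)}$ against $d\lambda/2\pi$. Let $\Sigma(h)$ be the operator on $L^2$ that acts on the fiber at $\lambda$ as the scattering matrix of $h-\lambda$.

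We shall also use a nonstationary phase estimate. Put $P^\perp=I-P$. If $v$ is smooth and $h'<0$ on its support, then
\begin{equation}\label{eq-Phase}
\norm{P^\perp(e^{-ith}v)}=O(t^{-2})\qquad(t\to+\infty),
\end{equation}
uniformly for $h$ in compact sets of such functions in $\E$. Indeed, for $n<0$ the phase $-th-nx$ has derivative at least $\delta t+|n|$ on the support of $v$, for some $\delta>0$. Three integrations by parts show that the $n$th Fourier coefficient is $O((t+|n|)^{-3})$. Similarly, $P(e^{-ith}v)\to0$ if $h'>0$ on the support of $v$.

\begin{Lemma}\label{LemmaWave}
If $h\in\E$ is real and nonconstant, then the limits
\[
\Omega_\pm(h)=\slim_{t\to\pm\infty}e^{itM_h}e^{-itT_h},\qquad \Omega_\pm(h)^*=\slim_{t\to\pm\infty}e^{itT_h}Pe^{-itM_h}
\]
exist. The operator $\Omega_\pm(h)$ maps $H^2$ isometrically onto $L^2(\{\mp h'>0\})$ and intertwines $T_h$ with $M_h$. For almost every $\lambda$, the fiber of $\Omega_\pm(h)K_w$ at $\lambda$ is the vector $y_w^{Z^\pm}$ formed from $h-\lambda$. Finally, $\Omega_\pm(h)=\Sigma(h)\Omega_\mp(h)$.
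\end{Lemma}

\begin{proof}
Since $h$ is smooth, $M_h$ and $PM_hP+P^\perp M_hP^\perp$ differ by a trace class operator. By the Kato--Rosenblum theorem \cite[Thm.~XI.8]{RS}, the wave operators of this pair exist, in both directions, on the absolutely continuous subspaces. The operator $M_h$ is absolutely continuous because $h'\neq0$ almost everywhere. A self-adjoint Toeplitz operator with nonconstant symbol is absolutely continuous by \cite{Ros1}. So the limits exist and $\Omega_\pm(h)$ is an intertwining isometry. Its range projection is the limit of $e^{itM_h}Pe^{-itM_h}$, which is identified by \eqref{eq-Phase} and the remark following it.

The vector $\Omega_+(h)K_w$ is the $L^2$ limit, as $\epsilon\downarrow0$, of the Abel means
\[
v_\epsilon=\epsilon\int_0^\infty e^{-\epsilon t}e^{itM_h}e^{-itT_h}K_w\,dt.
\]
For real $\lambda$, the function $k=h-\lambda-i\epsilon$ takes values in a half-plane and so has a factorization without zeros. Since $T_k^{-1}=T_{1/k_+}T_{1/k_-}^*$,
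\[
\epsilon\int_0^\infty e^{-\epsilon t}e^{it\lambda}\,(e^{-itT_h}K_w)(\zeta)\,dt=-i\epsilon\,(T_k^{-1}K_w)(\zeta)=\frac{-i\epsilon K_w(\zeta)}{k_+(\zeta)\overline{k_-(w)}}.
\]
For almost every $\zeta$ the two ends are continuous in $\lambda$ and agree for all rational $\lambda$. We may therefore put $\lambda=h(\zeta)$. Then $k(\zeta)=-i\epsilon$, so that
\[
v_\epsilon(\zeta)=K_w(\zeta)\,\overline{k_-(\zeta)/k_-(w)}.
\]
Lemma \ref{LemmaFactor}(ii), with $h_1=-1$ and $A=Z^+$, gives the formula for $\Omega_+(h)K_w$. The formula for $\Omega_-(h)=\Omega_+(-h)$ follows.

By Lemma \ref{LemmaLagrangian}, $y_w^{Z^+}-y_w^{Z^-}\in\ker(I+\Sigma)$. Comparing components on $Z^+$ and $Z^-$ gives $y_w^{Z^\pm}=\Sigma y_w^{Z^\mp}$. The kernels $K_w$ span $H^2$, so the last assertion holds.
\end{proof}

We turn to Theorem \ref{TheoremIntertwine}. The map $v\mapsto|\phi'|^{-1/2}v$ identifies $L^2$ with the direct integral of the spaces $\h_p^\phi$ against length divided by $2\pi$, and likewise for $\psi$. Bounded measurable families $(V_p)$ are thus the same as bounded operators $V$ on $L^2$ that intertwine the real and imaginary parts of $M_\phi$ with those of $M_\psi$.

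Let $L\neq0$ be real linear and put $h=L\circ\phi$ and $k=L\circ\psi$. For almost every $p$, the ratios $|h'|/|\phi'|$ and $|k'|/|\psi'|$ take one common value at all points over $p$. Hence $V$ acts on the fibers at $\lambda$ as $V_\ell$, where $\ell=\{L=\lambda\}$. In particular, the identity in \eqref{eq-Gauge} holds for almost every line in this direction if and only if $V\Sigma(h)=\Sigma(k)V$.

We show that the required bijection is given by
\begin{equation}\label{eq-Bijection}
V\Omega_\pm(h)=\Omega_\pm(k)X.
\end{equation}
The ranges of $\Omega_+$ and $\Omega_-$ are orthogonal complements. So \eqref{eq-Bijection}, for any one $L$, identifies $V$ with $X\oplus X$. Thus each of $V$ and $X$ determines the other, their norms are equal, and one is unitary if and only if the other is.
\medskip

\noindent$(\Rightarrow)$ Let $X$ be given. This half of the proof does not require the symbols to be balanced. For nonzero $\xi\in\R^2$, write $h_\xi=\xi_1\Re\phi+\xi_2\Im\phi$, and define $k_\xi$ from $\psi$ in the same way. Since $XT_{h_\xi}=T_{k_\xi}X$, Lemma \ref{LemmaWave} gives
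\[
V(\xi):=\Omega_+(k_\xi)X\Omega_+(h_\xi)^*=\slim_{t\to+\infty}e^{itM_{k_\xi}}XPe^{-itM_{h_\xi}}.
\]
This operator maps $L^2(\{h_\xi'<0\})$ into $L^2(\{k_\xi'<0\})$ and vanishes on the orthogonal complement.

Let $v_1,v_2$ be smooth. Let $U$ be the open convex cone of those $\xi$ for which $h_\xi'<0$ on the support of $v_1$ and $k_\xi'<0$ on the support of $v_2$. Put
\[
Y(\xi)=\inner{XPe^{-ih_\xi}v_1,\,e^{-ik_\xi}v_2},
\]
so that $Y(t\xi)\to\inner{V(\xi)v_1,v_2}$ as $t\to+\infty$. The derivative of $Y$ in a direction $e\in\R^2$ is
\[
\partial_eY(\xi)=i\inner{(M_{k_e}XP-XPM_{h_e})e^{-ih_\xi}v_1,\,e^{-ik_\xi}v_2}.
\]
Because $XT_{h_e}=T_{k_e}X$, we have
\[
M_{k_e}XP-XPM_{h_e}=P^\perp M_{k_e}XP-XPM_{h_e}P^\perp.
\]
It follows from \eqref{eq-Phase} that $\partial_eY(t\xi)=O(t^{-2})$, uniformly for $\xi$ in compact subsets of $U$. This has two consequences.

First, letting $t\to+\infty$ gives $\inner{(M_{k_e}V(\xi)-V(\xi)M_{h_e})v_1,v_2}=0$ for $\xi\in U$. By density, $M_{k_e}V(\xi)=V(\xi)M_{h_e}$ for all $e$. So $V(\xi)$ is given by a family $(V_p(\xi))$. This family preserves directions, since it only connects velocities that have negative inner product with $\xi$.

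Second, if $\xi,\tilde\xi\in U$, then integration along the segment from $t\xi$ to $t\tilde\xi$ gives $Y(t\xi)-Y(t\tilde\xi)=O(t^{-1})$. Hence $\inner{V(\xi)v_1,v_2}=\langle V(\tilde\xi)v_1,v_2\rangle$. Both operators preserve directions, so they agree on $L^2(\{h_\xi'<0\}\cap\{h_{\tilde\xi}'<0\})$.

Define $V=V((1,0))+V((-1,0))$. By what we have shown, $V$ agrees with $V(\xi)$ on $L^2(\{h_\xi'<0\})$ for every $\xi$. Applying this to $\xi$ and $-\xi$ gives \eqref{eq-Bijection} for every $L$. Then
\[
V\Sigma(h)\Omega_\mp(h)=V\Omega_\pm(h)=\Omega_\pm(k)X=\Sigma(k)\Omega_\mp(k)X=\Sigma(k)V\Omega_\mp(h).
\]
So $V\Sigma(h)=\Sigma(k)V$ for every $L$, which gives \eqref{eq-Gauge}.
\medskip

\noindent$(\Leftarrow)$ Let $V$ be given. For $s\in\C$ put $L_s(p)=\Re p+s\Im p$, and let $h_s=L_s\circ\phi$ and $k_s=L_s\circ\psi$. For real $s$ define
\[
X_s=\Omega_-(k_s)^*V\Omega_-(h_s).
\]
Then $X_sT_{h_s}=T_{k_s}X_s$. Our task is to show that $X_s$ does not depend on $s$.

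Call a line \emph{good} if it is transversal for both symbols, the identity in \eqref{eq-Gauge} holds for it, and at each of its points $p$ the velocities are parallel, both fibers have classes of equal size, and $V_p$ is defined and preserves directions. Almost every line is good. Call $s\in\R$ \emph{good} if $\{L_s=\lambda\}$ is good for almost every $\lambda$. Almost every $s$ is good.

For $\zeta\in\T$ and $s\notin\R$, consider the function $h=h_s-h_s(\zeta)$. Since $L_s$ is injective, the zero set of $h$ is exactly the fiber over $p=\phi(\zeta)$. Let $N$ be the class of this fiber that does not contain $\zeta$.
\medskip

\noindent\textbf{Claim 1}: For almost every $\zeta$ and all $s\notin\R$, the function $h$ has a factorization in which the zero set of $h_-$ is $N$. The function
\[
F_w^\phi(\zeta,s)=K_w(\zeta)\,\overline{h_-(\zeta)/h_-(w)}
\]
is holomorphic in $s$, and is bounded by a constant that depends only on $w$.

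\begin{proof}
By Fubini's theorem, for almost every $\zeta$ there is a real $s_0$ such that the line $\{L_{s_0}=L_{s_0}(p)\}$ is good. Let $N_1$ be the class that contains $\zeta$. The zeros of $h$ are simple, so
\[
h=Q_{N_1}\overline{Q_N}\,u_s,
\]
where $u_s$ is smooth, has no zeros, and is an affine function of $s$. The winding number of $u_s$ is constant on each of the half-planes $\pm\Im s>0$.

For $s=s_0\pm i\epsilon$ we apply Lemma \ref{LemmaFactor}(ii) with $h_0=h_{s_0}-h_{s_0}(\zeta)$ and $h_1=\pm(\Im\phi-\Im p)$. The appropriate set is
\begin{equation}\label{eq-A}
A=N\cup\{\eta\in Z:h_1(\eta)h_0'(\eta)<0\}.
\end{equation}
It contains exactly one class from each fiber over the line. Since $\phi$ is balanced, $|A|=m$, and the lemma applies. Thus the winding number of $u_s$ is zero on both half-planes.

We may now write $u_s=\exp(\alpha_s+\overline{\beta_s})$, where $\alpha_s,\beta_s$ lie in the disk algebra and $\beta_s(0)=0$. Then $h_-=Q_Ne^{\beta_s}$. The function $\overline{\beta_s}$ is the part of $\log u_s$ with negative frequencies, so it is holomorphic in $s$. The bound is Lemma \ref{LemmaFactor}(i).
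\end{proof}

The fibers of $\phi$ can be enumerated measurably, so $F^\phi_w$ is measurable in $\zeta$. Define $F^\psi_z$ in the same way. For fixed $w,z\in\D$, the function
\[
\Phi(s)=\inner{VF_w^\phi(\cdot,s),\,F_z^\psi(\cdot,\bar s)}
\]
is bounded and holomorphic on $\C\setminus\R$.
\medskip

\noindent\textbf{Claim 2}: If $s_0\in\R$ is good, then $\Phi(s_0\pm i\epsilon)\to2\inner{X_{s_0}K_w,K_z}$ as $\epsilon\downarrow0$, for both signs.

\begin{proof}
Take the upper sign. By Lemma \ref{LemmaFactor}(ii) and bounded convergence, $F_w^\phi(\cdot,s_0+i\epsilon)$ and $F_z^\psi(\cdot,s_0-i\epsilon)$ converge in $L^2$, say to $F^\phi$ and $F^\psi$. We compute $\inner{VF^\phi,F^\psi}$ one good line $\ell=\{L_{s_0}=\lambda\}$ at a time. We may assume that $\ell$ meets both curves, since otherwise all terms below vanish.

List the points of $\ell\cap(\phi(\T)\cup\psi(\T))$ as $p_1,\dots,p_n$, in order of increasing imaginary part. For either symbol, let $Z^\pm_j$ be the part of $Z^\pm$ over $p_j$. For $0\le j\le n$ put
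\[
A_j=\bigcup_{i\le j}Z_i^+\cup\bigcup_{i>j}Z_i^-,\qquad B_j=Z\setminus A_j.
\]
Each of these sets contains half of the points of $Z$. By \eqref{eq-A}, the fibers of $F^\phi$ and $F^\psi$ at $\lambda$ are as follows:
\[
\begin{array}{c|cc}
 & \text{on }Z_j^+ & \text{on }Z_j^-\\ \hline
F^\phi & y_w^{A_{j-1}} & y_w^{A_j}\\[2pt]
F^\psi & y_z^{B_j} & y_z^{B_{j-1}}
\end{array}
\]
The first row is formed from $\phi$ and the second from $\psi$. Put $x_j=V_\ell\,y_w^{A_j}$ and $y_j=y_z^{B_j}$. These are vectors on the crossing set of $\psi$, to which all sets refer from now on.

Since $V_\ell$ acts fiber by fiber and preserves directions, $x_j$ vanishes on $A_j$. On the other hand, $y_j$ vanishes off $A_j$. Therefore $[x_j,y_j]=0$, the product $x_{j-1}\bar y_j$ is supported on $Z_j^+$, and $x_j\bar y_{j-1}$ is supported on $Z_j^-$. It follows that the inner product of the fibers of $VF^\phi$ and $F^\psi$ is
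\begin{equation}\label{eq-Telescope}
\sum_{j=1}^n\big([x_{j-1},y_j]-[x_j,y_{j-1}]\big).
\end{equation}

By \eqref{eq-Gauge} and Lemma \ref{LemmaLagrangian}, $V_\ell$ maps $\Lag^\phi$ into $\Lag^\psi$. The same lemma now shows that $x_i-x_0$ and $y_j-y_0$ lie in $\Lag^\psi$, and hence that $[x_i-x_0,y_j-y_0]=0$. Since $[x_0,y_0]=0$, this gives
\[
[x_i,y_j]=[x_i,y_0]+[x_0,y_j].
\]
Put $c_j=[x_0,y_j]$. Taking $i=j$ shows that $[x_i,y_0]=-c_i$, so $[x_i,y_j]=c_j-c_i$. The sum \eqref{eq-Telescope} therefore telescopes to
\[
2\sum_{j=1}^n(c_j-c_{j-1})=2[x_0,y_n].
\]

Now $A_0=Z^-$ and $B_n=Z^-$. By Lemma \ref{LemmaWave}, $x_0$ and $y_n$ are the fibers of $V\Omega_-(h_{s_0})K_w$ and $\Omega_-(k_{s_0})K_z$. Both are supported on $Z^+$, so $[x_0,y_n]$ is their inner product. Integration in $\lambda$ proves the claim for the upper sign.

For the lower sign, list the points in order of decreasing imaginary part. The table and the rest of the computation are then unchanged.
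\end{proof}

By Claim 2, the bounded holomorphic function $\Phi$ has the same boundary values from above and from below at almost every real point. Morera's theorem extends it to an entire function, which is constant by Liouville's theorem. Hence $\inner{X_sK_w,K_z}$ has the same value for all good $s$. As $w$ and $z$ are arbitrary, $X_s$ equals one operator $X$ for all good $s$.

The relation $XT_{h_s}=T_{k_s}X$ for two different real values of $s$ shows that $X$ intertwines the real and imaginary parts of $T_\phi$ with those of $T_\psi$. Fix a good $s$. Since $V$ preserves directions, it maps the range of $\Omega_-(h_s)$ into that of $\Omega_-(k_s)$. So $V\Omega_-(h_s)=\Omega_-(k_s)X$. Multiplying by $\Sigma(k_s)$ gives the same identity for $\Omega_+$. This establishes \eqref{eq-Bijection} and proves Theorem \ref{TheoremIntertwine}.\qed

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
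Let $\psi(z)=\phi(\bar z)$, and let $J$ be the conjugation $(Jv)(z)=\overline{v(\bar z)}$ on $L^2$. It commutes with $P$ and maps $\h_p^\phi$ onto $\h_p^\psi$, reversing directions. For real linear $L\neq0$ we have $JM_h=M_kJ$ and $JT_h=T_kJ$. Since $J$ is conjugate-linear, $J\Omega_\pm(h)=\Omega_\mp(k)J$. By Lemma \ref{LemmaWave}, $J\Sigma(h)=\Sigma(k)J$.

Suppose that $T_\phi=CT_\phi^*C$ for a conjugation $C$. Then $X=JC$ satisfies the intertwining relations of Theorem \ref{TheoremIntertwine}. The part $(\Rightarrow)$ of its proof, which did not use balance, provides $V$. The conjugate-linear operator $\widehat C=JV$ is given by a family $(C_p)$ that satisfies (i) and (ii), and
\begin{equation}\label{eq-Reverse}
\widehat C\,\Omega_\pm(h)=\Omega_\mp(h)\,C.
\end{equation}
Thus $\widehat C$ is unitarily equivalent to $\left(\begin{smallmatrix}0&C\\C&0\end{smallmatrix}\right)$. So $\widehat C$ is a conjugation, and hence so is almost every $C_p$.

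Conversely, let a family $(C_p)$ as in the theorem be given, and let $\widehat C$ be the conjugation that it defines on $L^2$. By (i), the symbols $\phi$ and $\psi$ are balanced. Theorem \ref{TheoremIntertwine} applies to $V=J\widehat C$ and yields $X$. The conjugate-linear operator $C=JX$ commutes with $\Re T_\phi$ and $\Im T_\phi$. It satisfies \eqref{eq-Reverse} and is therefore a conjugation. Hence $T_\phi=CT_\phi^*C$. Finally, \eqref{eq-Reverse} shows that the two constructions are mutually inverse.
\end{proof}

\end{document}
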